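\documentclass[10pt]{amsart}

\usepackage{amssymb}
\usepackage{a4wide}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}

\swapnumbers
\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{cor}[subsubsection]{Corollary}
\newtheorem{lemAppendix}[subsection]{Lemma}

\theoremstyle{definition}
\newtheorem*{rem}{\sc Remark}
\newtheorem*{ex}{\sc Example}

\newcommand{\B}{\mathrm{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Po}{\mathcal{P}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Ho}{\mathrm{H}}
\newcommand{\Lb}{\overline{L}}
\newcommand{\Ub}{\overline{U}}
\newcommand{\As}{\mathcal{A}s}
\newcommand{\Lie}{\mathcal{L}ie}
\newcommand{\Com}{\mathcal{C}om}
\newcommand{\ash}{\textrm{!`}}

\title{Twisting morphisms without weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

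\begin{document}

\begin{abstract}
We remove the weight gradings from the fundamental theorem of twisting morphisms for algebras over an operad $\Po$. In non-negative degrees, the Koszul morphisms out of a coalgebra are classified by formally étale maps of ordinary algebras. The Koszul complex always detects resolutions if and only if $\Ho_0(\Po)$ is T-solvable, and the bar construction always detects them if and only if $\Ho_0(\Po)$ is T-nilpotent. For operads with zero differential, such as Koszul operads, we obtain the corresponding criteria on unbounded complexes.
\end{abstract}

\maketitle

\section*{Introduction}

Let $\alpha : \C \to \Po$ be an operadic Koszul morphism. A twisting morphism $\varphi : C \to A$, from a $\C$-coalgebra to a $\Po$-algebra, proposes $C$ as a space of syzygies for $A$. There are three ways to say that the proposal is a good one:
\begin{enumerate}
\item the map $A \otimes^{\Po} C \to A \otimes^{\Po} \B_\alpha A$, from the Koszul complex to the cotangent complex, is a quasi-isomorphism;
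\item the map $g_\varphi : C \to \B_\alpha A$ to the bar construction is a quasi-isomorphism;
\item the map $f_\varphi : \Omega_\alpha C \to A$ from the cobar construction is a quasi-isomorphism.
\end{enumerate}
These numbers keep their meaning throughout the paper. Following Millès, we call $\varphi$ an \emph{algebraic Koszul morphism} when (1) holds. His fundamental theorem \cite[Theorem 2.4.1]{Milles12} says that the three assertions are equivalent when $\Po$, $\C$, $A$ and $C$ are non-negatively graded and carry connected weight gradings.\\

Without weights, (2) does not imply (3): the cobar construction fails to preserve quasi-isomorphisms of cocommutative and of coassociative coalgebras, see \cite[9.1.2]{Hinich01}, \cite[1.3.5]{LH} and the discussion of \cite[Proposition 2.5]{Vallette}. The known substitutes for the weights are conditions on the two algebras $\Omega_\alpha C$ and $A$. One can ask them to be connected \cite{HarperHess}, nilpotent \cite{ChingHarper}, homotopy pro-nilpotent \cite{Zhang} or nilcomplete \cite{Heuts}; see \cite{PRY} for a chain level account of the last condition. In particular, (2) implies (3) when $\Po(1)=\K$ and $\Po$ vanishes in large arities, since every algebra is then nilcomplete. In this paper, we determine what remains of the fundamental theorem when no such condition is imposed.\\

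Our first result concerns a single twisting morphism, in non-negative degrees (Theorem \ref{fundamental}). Assertion (3) holds if and only if (1) holds and $\Ho_0(f_\varphi)$ is bijective. Moreover, the algebraic Koszul morphisms out of $C$ correspond bijectively, up to quasi-isomorphism, to the formally étale maps out of the ordinary algebra $\Ho_0(\Omega_\alpha C)$. So the gap between (1) and (3) is entirely visible in degree $0$.\\

Our main result is a necessary and sufficient condition on the operad for each equivalence to hold for all $\varphi$ (Theorem \ref{criterion}). Call an operad \emph{T-nilpotent} if every infinite chain of operations of the augmentation ideal, composed from the root, eventually gives $0$. Call it \emph{T-solvable} if the same is true of every infinite binary tree of operations. There are then exactly three cases, and each of them occurs for a Koszul operad generated by one binary product.
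$$\begin{tabular}{|l||l|l|}
\hline
The operad $\Ho_0(\Po)$ is & Without weights & Example\\
\hline\hline
T-nilpotent & (1), (2), (3) are equivalent & $(xy)z = x(yz) = 0$\\
\hline
T-solvable, not T-nilpotent & (1) $\Leftrightarrow$ (3), and (2) is strictly weaker & $x(yz) = 0$\\
\hline
not T-solvable & both (3) $\Rightarrow$ (1) $\Rightarrow$ (2) are strict & $\As$, $\Com$, $\Lie$\\
\hline
\end{tabular}$$
No finiteness is required of the operad. When $\Po$ has zero differential, the same table holds for unbounded complexes, with $\Po$ in place of $\Ho_0(\Po)$ and with $A$ cofibrant in the implication (1) $\Rightarrow$ (3) of the second row (Theorem \ref{unbounded}). For operads with a differential acting on unbounded complexes, we prove only a sufficient condition and a necessary one. We show by an example that, in this last situation, the homology operad does not determine whether (2) implies (3).\\

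The first half of Theorem \ref{fundamental} is the operadic form of a well-known fact about connective commutative rings \cite[Section 7.4.3]{Lurie}. The second half is an analogue, for all operads and all formally étale maps, of the invariance of étale algebras \cite[Section 7.5]{Lurie}, of its variant for flat maps with vanishing cotangent complex \cite{Liang}, and of the derived quotients by idempotent ideals of Hebestreit and Scholze \cite{HS}. Its proof adapts Quillen's plus construction, which was carried over to operads in \cite{Livernet, CRS}. T-nilpotence of ideals in a ring, and its use in Nakayama's lemma, are due to Bass \cite{Bass}. A commutative ring with generators indexed by a binary tree, close to our counterexamples, appears in the introduction of \cite{HS}.\\

Section 1 translates the three assertions into properties of a relative cotangent complex. Section 2 classifies the algebraic Koszul morphisms, and Section 3 proves the criteria. In Section 4, we recover the weight graded theorem and give applications and examples. Appendix A contains the main tool, a form of Newton's method for dg algebras.\\

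We work over a field $\K$ of characteristic $0$. Complexes are homologically graded, and are unbounded unless we say otherwise. Signs follow the Koszul rule, and $s$ denotes the suspension.

\tableofcontents

\section{Twisting morphisms and the cotangent complex}

This section fixes the notation and collects standard facts. General references are \cite{LV} for operads, and \cite{Hinich97, Milles11} for the cotangent complex.

\subsection{Algebras, modules and ideals}

We fix an augmented dg operad $\Po = \K\, \mathrm{id} \oplus \overline{\Po}$ with $\Po(0) = 0$. An \emph{algebra} is a dg $\Po$-algebra, and $\sqcup$ is the coproduct of algebras.

The \emph{enveloping algebra} $U(A)$ is the part of $A \sqcup \Po(\K x)$ which is linear in $x$. It is spanned by the operators $\mu(-, a_2, \ldots, a_n)$, and an \emph{$A$-module} is a left dg $U(A)$-module. The operators with $\mu \in \overline{\Po}$ span the kernel $\Ub(A)$ of an augmentation $U(A) \to \K$.

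Every ideal $I$ of $A$ is an $A$-module. We denote by $[I, I]$ the ideal spanned by the elements $\mu(a_1, \ldots, a_n)$ with at least two of the $a_i$ in $I$. The quotient $I/[I, I]$ is an $A/I$-module. The ideal $I$ is \emph{perfect} when $I = [I, I]$.

A map $X \to Y$ is a \emph{cell extension} when $Y = X \sqcup \Po(W)$ as a graded algebra, and $W$ has a well-ordered homogeneous basis such that the differential of each basis element lies in the subalgebra generated by $X$ and the earlier ones. A \emph{cell algebra} is a cell extension of $0$. Algebras form a model category whose weak equivalences are the quasi-isomorphisms and whose fibrations are the surjections \cite{Hinich97}. Cell extensions are cofibrations, and every map is a cell extension followed by a surjective quasi-isomorphism. When the operad and the two algebras are non-negatively graded, we always take $W$ in non-negative degrees. The same terminology applies to modules; an acyclic cell module is contractible.

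\subsection{Cotangent complex of a map}

Let $Y = X \sqcup \Po(W)$ be a cell extension of $X$, equipped with a map $Y \to A$. Let $\partial : Y \to U(A) \otimes W$ be the derivation which vanishes on $X$ and sends $w$ to $1 \otimes w$. The formula $d(1 \otimes w) = \partial(dw)$ makes $U(A) \otimes W$ a cell $A$-module, and $\partial$ a chain map. We denote this module by $L(Y/X; A)$, or by $L(Y; A)$ when $X = 0$. We have $L(Y/X; A) = U(A) \otimes_{U(Y)} L(Y/X; Y)$.

\begin{lem}\label{basic}
\emph{(a)} A quasi-isomorphism $Y \to Y'$ of cell extensions of $X$, over $A$, induces a homotopy equivalence $L(Y/X; A) \to L(Y'/X; A)$.

\emph{(b)} Two cell extensions $X \to Y \to Y'$ over $A$ give an exact sequence, split as graded modules,
$$0 \to L(Y/X; A) \to L(Y'/X; A) \to L(Y'/Y; A) \to 0.$$
\end{lem}

\begin{proof}
On algebras under $X$ and over $A$, the functor $L(-/X; A)$ is the restriction to cell extensions of the left adjoint of $M \mapsto A \ltimes M$. The latter functor preserves surjections and quasi-isomorphisms, so (a) follows from Ken Brown's lemma. Part (b) is read on the generators.
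\end{proof}

Let $X$ be a cell algebra and let $f : X \to A$ be a map. Factor it as a cell extension $X \to Y$ followed by a quasi-isomorphism, and put $L_f := L(Y/X; A)$. Any such factorization maps to one in which $Y \to A$ is surjective, and any two of the latter map to each other. So $L_f$ is well defined up to homotopy equivalence. We say that $f$ is \emph{$L$-étale} when $L_f$ is acyclic, and that $f$ is a \emph{TQ-equivalence} when $\K \otimes_{U(A)} L_f$ is acyclic. A quasi-isomorphism is $L$-étale, since we can take $Y = X$. An $L$-étale map is a TQ-equivalence, since $L_f$ is then contractible.

\begin{lem}\label{cone}
Suppose that $f$ factors as $X \to Y \to A$, where $Y$ is a cell algebra and $Y \to A$ is a quasi-isomorphism. Then $L_f$ is homotopy equivalent to the cone of $L(X; A) \to L(Y; A)$.
\end{lem}

\begin{proof}
Factor $X \to Y$ as a cell extension $X \to Y'$ followed by a quasi-isomorphism. Apply Lemma \ref{basic}(b) to $0 \to X \to Y'$, and Lemma \ref{basic}(a) to $Y' \to Y$.
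\end{proof}

\begin{lem}\label{coefficients}
Let $X \to Y$ be a cell extension of cell algebras and let $Y \to A$ be a quasi-isomorphism. Assume that $A$ is cofibrant, or that $\Po$, $X$, $Y$ and $A$ are non-negatively graded. Then $L(Y/X; A)$ is acyclic if and only if $L(Y/X; Y)$ is. In the second case, this is also equivalent to the acyclicity of
$$\Lb(Y/X) := \Ho_0(U(Y)) \otimes_{U(Y)} L(Y/X; Y).$$
\end{lem}

\begin{proof}
The functor $- \sqcup \Po(\K x)$ preserves quasi-isomorphisms between cofibrant algebras, and $U(-)$ is a natural direct summand of it. So $U(Y) \to U(A)$ is a quasi-isomorphism in the first case, and the claim follows.

Let now $L$ be a non-negatively graded cell module over a non-negatively graded dg associative algebra $U$. If $L$ is acyclic, it is contractible, and $\Ho_0(U) \otimes_U L$ is acyclic. Otherwise, let $n$ be the least degree with $\Ho_n(L) \neq 0$. The Künneth spectral sequence gives $\Ho_n(\Ho_0(U) \otimes_U L) \cong \Ho_n(L) \neq 0$. We apply this to $U(Y)$ and to $U(A)$. They have the same $\Ho_0$, namely the enveloping algebra of $\Ho_0(A)$ over $\Ho_0(\Po)$.
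\end{proof}

\subsection{Algebraic twisting morphisms}

We fix a coaugmented dg cooperad $\C$ with $\C(0) = 0$ and an operadic twisting morphism $\alpha : \C \to \Po$, which vanishes on the counit and takes its values in $\overline{\Po}$. We assume that the underlying graded cooperad of $\C$ has a connected weight grading which the differential does not raise. We also assume that $\alpha$ is \emph{Koszul}, in the sense that the counit $\varepsilon_A : \Omega_\alpha \B_\alpha A \to A$ is a quasi-isomorphism for every algebra $A$. These assumptions hold in the setting of \cite{Milles12}, in particular for $\kappa : \Po^{\ash} \to \Po$ when $\Po$ is a Koszul operad. They also hold for $\pi : \B\Po \to \Po$, so they put no restriction on $\Po$; see \cite[Theorems 2.19 and 2.25]{GJ} and \cite[Section 11.3]{LV}.

A \emph{coalgebra} is a conilpotent dg $\C$-coalgebra $C$: its coproduct takes values in the direct sum $\C(C)$. We omit the suspension used in \cite{Milles12}, so that the underlying spaces of $\Omega_\alpha C$ and $\B_\alpha A$ are $\Po(C)$ and $\C(A)$. Filter $C$ by the largest weight of $\C$ occurring in the coproduct. The twisting part of the differential of $\Omega_\alpha C$ lowers this filtration, so $\Omega_\alpha C$ is a cell algebra.

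Twisting morphisms $\varphi : C \to A$ correspond bijectively to maps of algebras $f_\varphi : \Omega_\alpha C \to A$ and to maps of coalgebras $g_\varphi : C \to \B_\alpha A$, and $f_\varphi = \varepsilon_A \circ \Omega_\alpha g_\varphi$. The Koszul complex of \cite{Milles12} is $A \otimes^{\Po} C = L(\Omega_\alpha C; A)$.

\begin{prop}\label{dictionary}
A twisting morphism $\varphi$ satisfies \emph{(1)} if and only if $f_\varphi$ is $L$-étale, and it satisfies \emph{(2)} if and only if $f_\varphi$ is a TQ-equivalence. In particular, $(3) \Rightarrow (1) \Rightarrow (2)$.

Conversely, let $f : X \to A$ be a map out of a cell algebra, and let $\varphi : \B_\alpha X \to A$ be the twisting morphism with $f_\varphi = f \circ \varepsilon_X$. Then $\varphi$ satisfies \emph{(1)}, \emph{(2)} or \emph{(3)} if and only if $f$ is respectively $L$-étale, a TQ-equivalence or a quasi-isomorphism.
\end{prop}

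\begin{proof}
By Lemma \ref{cone}, $L_{f_\varphi}$ is homotopy equivalent to the cone of the map in (1). Since $\alpha$ takes its values in $\overline{\Po}$, the functor $\K \otimes_{U(A)} -$ sends this map to $g_\varphi$. For the converse, $\varepsilon_X$ is a quasi-isomorphism of cell algebras, so $L_{f_\varphi} \simeq L_f$ by Lemmas \ref{basic}(a) and \ref{cone}.
\end{proof}

\section{Koszul morphisms in non-negative degrees}

In this section, $\Po$, $\C$ and all algebras and coalgebras are non-negatively graded. We put $\Q := \Ho_0(\Po)$. An \emph{ordinary algebra} is a $\Q$-algebra $B$ concentrated in degree $0$, and $U_\Q(B)$ is its enveloping algebra over $\Q$. The functor $\Ho_0$ is left adjoint to the inclusion of ordinary algebras into algebras, and $\Ho_0(U(A)) = U_\Q(\Ho_0(A))$.

\subsection{Formally étale maps}

A surjection of ordinary algebras $E \to B$ is a \emph{square-zero extension} when its kernel $M$ satisfies $[M, M] = 0$. A map of ordinary algebras $R \to B$ is \emph{formally étale} when every square-zero extension $E \to B$ of algebras under $R$ has exactly one section under $R$.

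\begin{lem}\label{conormal}
Let $R \to B$ be formally étale, and let $F = R \sqcup \Q(W_0) \to B$ be a surjection under $R$, with kernel $J$. Then the derivation $\partial : F \to U_\Q(B) \otimes W_0$ induces an isomorphism $\delta : J/[J, J] \to U_\Q(B) \otimes W_0$.
\end{lem}

\begin{proof}
Let $M$ be the cokernel of $\delta$. Then $\partial$ induces a derivation $B \to M$, which vanishes on $R$ and whose image generates $M$. It defines a section of $B \ltimes M \to B$. By uniqueness it is zero, so $M = 0$.

Let $\sigma$ be the section of $p : F/[J, J] \to B$. The map $\mathrm{id} - \sigma p$ defines a derivation $F \to J/[J, J]$, which vanishes on $R$ and restricts to the projection on $J$. It equals $\rho \partial$ for a $U_\Q(B)$-linear map $\rho$, and $\rho \delta = \mathrm{id}$.
\end{proof}

\subsection{Obstruction theory}

Let $Y = X \sqcup \Po(W)$ be a cell extension of a cell algebra $X$. We put $B := \Ho_0(Y)$ and $\Lb := \Lb(Y/X)$. This is a complex of free modules, with $\Lb_n = U_\Q(B) \otimes W_n$, and we still write $\partial : Y \to \Lb$ for the derivation. Let $Y^n$ be the dg subalgebra generated by $X$ and $W_0, \ldots, W_n$. For $n \geq 1$, counting degrees gives
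\begin{equation}\label{skeleton}
Y_n = (Y^{n-1})_n \oplus \big(U(Y)_0 \otimes W_n\big).\tag{$*$}
\end{equation}
The map $\partial$ vanishes on the first summand. On the second, it is induced by $U(Y)_0 \to U_\Q(B)$.

\begin{lem}\label{cocycle}
Assume that $\Lb$ is acyclic. Let $n \geq 1$, let $M$ be a $U_\Q(B)$-module, and let $\theta : Y_n \to M$ be a $U(Y)_0$-linear map which vanishes on $(Y^{n-1})_n$ and on $dY_{n+1}$. Then $\theta = c\, \partial\, d$ for some $U_\Q(B)$-linear map $c : \Lb_{n-1} \to M$.
\end{lem}

\begin{proof}
By \eqref{skeleton}, $\theta = \overline{\theta} \partial$ for a linear map $\overline{\theta} : \Lb_n \to M$. For $w \in W_{n+1}$, we have $\overline{\theta} d(1 \otimes w) = \theta(dw) = 0$. Since $\Lb$ is contractible, $\overline{\theta} = cd$ for some $c$. Finally $d\partial = \partial d$.
\end{proof}

\begin{lem}\label{lifting}
Assume that $\Lb$ is acyclic.

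\emph{(a)} The map $\Ho_0(X) \to B$ is formally étale.

\emph{(b)} Let $X \to A$ be any map. Every map $h : B \to \Ho_0(A)$ under $\Ho_0(X)$ is induced by a map $t : Y \to A$ under $X$.

\emph{(c)} If $t : Y \to A$ is a map whose restriction to $X$ is $L$-étale, then $t$ is $L$-étale.
\end{lem}

\begin{proof}
(a) Let $E \to B$ be a square-zero extension under $\Ho_0(X)$, with kernel $M$. Lifting the images of $W_0$, we get a map $\Ho_0(Y^0) = \Ho_0(X) \sqcup \Q(W_0) \to E$ over $B$, hence a map $t : Y_0 \to E$. Lemma \ref{cocycle} applies to $\theta := td : Y_1 \to M$ and provides $c$. As $[M, M] = 0$, the map $t - c\partial : Y_0 \to E$ still respects the operations. It agrees with $t$ on $X_0$ and vanishes on $dY_1$, so it defines a section. Two sections differ by a derivation $B \to M$ which vanishes on $\Ho_0(X)$, that is, by a linear map $\Ho_0(\Lb) \to M$. So they are equal.

(b) Define $t$ on $W_0$ by lifting $h$. For $w \in W_1$, the class of $t(dw)$ is $h([dw]) = 0$, so $t$ extends to $Y^1$. Suppose that $t$ is defined on $Y^n$, with $n \geq 1$. For $y \in Y_{n+1}$, the element $dy$ lies in $Y^n$ and $t(dy)$ is a cycle. Let $\theta(y) \in \Ho_n(A)$ be its class, where $\Ho_n(A)$ is a $U_\Q(B)$-module through $h$. The map $\theta$ is $U(Y)_0$-linear and vanishes on $(Y^n)_{n+1}$ and on boundaries. Hence $\theta = c\, \partial\, d$ for some $c : \Lb_n \to \Ho_n(A)$.

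For each basis element $w$ of $W_n$, subtract from $t(w)$ a cycle representing $c(1 \otimes w)$. This gives a new map of dg algebras $t' : Y^n \to A$, equal to $t$ on $Y^{n-1}$. By \eqref{skeleton}, for $y \in Y_n$ the element $t(y) - t'(y)$ is a cycle of class $c\partial(y)$. So $t'(dw)$ is a boundary for every $w \in W_{n+1}$, and $t'$ extends to $Y^{n+1}$. Each $W_n$ is corrected only once, so the process defines a map on $Y$.

(c) Factor $t$ as a cell extension $Y \to Y'$ followed by a quasi-isomorphism, and consider the sequence of Lemma \ref{basic}(b). Its first term is acyclic, because $L(Y/X; Y)$ is contractible by Lemma \ref{coefficients}. Its second term is acyclic by assumption. Its third term is $L_t$.
\end{proof}

\begin{prop}\label{whitehead}
Let $X$ be a cell algebra. An $L$-étale map $f : X \to A$ such that $\Ho_0(f)$ is bijective is a quasi-isomorphism.
\end{prop}

\begin{proof}
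Factor $f$ as a cell extension $X \to Y$ followed by a quasi-isomorphism. By Lemmas \ref{coefficients} and \ref{lifting}(b), the map $X \to Y$ has a retraction $r$. This shows that every map satisfying the hypotheses is injective on homology. Now $r$ is $L$-étale by Lemma \ref{lifting}(c), and $\Ho_0(r)$ is bijective. So $r$ is itself injective on homology. Being a retraction, it is a quasi-isomorphism, and so is $f$.
\end{proof}

\begin{prop}\label{plus}
Let $X$ be a cell algebra. Every formally étale map $\Ho_0(X) \to B$ is induced by an $L$-étale cell extension $X \to Y$, with generators in degrees $0$, $1$ and $2$.
\end{prop}

\begin{proof}
Choose $W_0$ such that $F := \Ho_0(X) \sqcup \Q(W_0)$ surjects onto $B$, with kernel $J$. Put $Y^0 := X \sqcup \Po(W_0)$, so that $\Ho_0(Y^0) = F$. Below, $w$ runs over a basis of $W_0$ and $b$ runs over a basis of $[J, J]$. By Lemma \ref{conormal}, there are elements $r_w \in J$ with $\delta(r_w) = 1 \otimes w$, and the $r_w$ and the $b$ generate the ideal $J$. We attach generators $e_w$ and $e_b$ of degree $1$, whose differentials represent $r_w$ and $b$. The resulting algebra $Y^1$ has $\Ho_0(Y^1) = B$. In $\Lb(Y^1/X)$, we have $d(1 \otimes e_w) = 1 \otimes w$ and $d(1 \otimes e_b) = 0$.

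Each $b$ is represented by a finite sum $\sum \mu(j, j', a_3, \ldots, a_n)$, where $\mu$ has degree $0$, the arguments lie in $(Y^0)_0$, and $j$, $j'$ represent elements of $J$. In each term, write $j = dy$ with $y \in (Y^1)_1$. The elements $e_b$ and $\sum \mu(y, j', a_3, \ldots, a_n)$ have differentials with the same class in $F$. So there is $x \in (Y^0)_1$ such that
$$z_b := e_b - \sum \mu(y, j', a_3, \ldots, a_n) - x$$
is a cycle. Since $j'$ vanishes in $B$, we have $\partial z_b = 1 \otimes e_b$. We attach generators $e'_b$ of degree $2$ with $de'_b = z_b$, and call the result $Y$. Then $\Ho_0(Y) = B$, and the differential of $\Lb(Y/X)$ sends $e_w$ to $w$ and $e'_b$ to $e_b$. This complex is acyclic, and we conclude by Lemma \ref{coefficients}.
\end{proof}

\subsection{The fundamental theorem}

Two twisting morphisms $C \to A$ and $C \to A'$ are \emph{quasi-isomorphic} when $A$ and $A'$ are connected by a zigzag of quasi-isomorphisms of algebras under $\Omega_\alpha C$. By Lemma \ref{coefficients}, one of them is then an algebraic Koszul morphism if and only if the other is.

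\begin{thm}[Fundamental theorem without weights]\label{fundamental}
Let $\alpha : \C \to \Po$ be a Koszul morphism and let $C$ be a coalgebra, all in non-negative degrees.

\emph{(a)} A twisting morphism $\varphi : C \to A$ satisfies \emph{(3)} if and only if it satisfies \emph{(1)} and $\Ho_0(f_\varphi)$ is bijective.

\emph{(b)} The assignment $\varphi \mapsto \Ho_0(f_\varphi)$ is a bijection from the quasi-isomorphism classes of algebraic Koszul morphisms with source $C$ to the isomorphism classes of formally étale maps with source $\Ho_0(\Omega_\alpha C)$.
\end{thm}

\begin{proof}
Part (a) follows from Propositions \ref{dictionary} and \ref{whitehead}. For (b), put $X := \Omega_\alpha C$. By Proposition \ref{dictionary}, the algebraic Koszul morphisms with source $C$ are the $L$-étale maps with source $X$. The assignment is well defined by Lemma \ref{lifting}(a) and surjective by Proposition \ref{plus}.

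Let $X \to A$ and $X \to A'$ be $L$-étale, and let $h : \Ho_0(A) \to \Ho_0(A')$ be an isomorphism under $\Ho_0(X)$. Factor $X \to A$ as a cell extension $X \to Y$ followed by a quasi-isomorphism. Lemma \ref{lifting}(b) gives a map $Y \to A'$ under $X$ which induces $h$. It is $L$-étale by Lemma \ref{lifting}(c), hence a quasi-isomorphism by Proposition \ref{whitehead}. This proves injectivity.
\end{proof}

\section{T-nilpotent and T-solvable operads}

We now ask for which operads the implications of Proposition \ref{dictionary} can always be reversed. Complexes are again unbounded, unless we say otherwise.

\subsection{Infinite composites}

Let $\Q$ be an augmented graded operad, without differential, and let $r \in \{1, 2\}$. An \emph{$r$-tree} in $\Q$ is a family $\mu = (\mu_v)$ of homogeneous operations of $\overline{\Q}$ of arity at least $r$, indexed by the finite words $v$ in the letters $1, \ldots, r$. We write $\varnothing$ for the empty word and $\ell(v)$ for the length. For $k \geq 1$, let $T_k(\mu)$ be the composite of the $\mu_v$ with $\ell(v) < k$, in which $\mu_{vi}$ is grafted on the $i$-th input of $\mu_v$. For instance,
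$$T_2(\mu) = \mu_\varnothing \circ_1 \mu_1 \quad (r = 1), \qquad T_2(\mu) = \mu_\varnothing(\mu_1, \mu_2, \mathrm{id}, \ldots, \mathrm{id}) \quad (r = 2).$$
If $T_k(\mu) = 0$, then $T_{k+1}(\mu) = 0$. We say that $\mu$ \emph{terminates} when $T_k(\mu) = 0$ for some $k$. The operad $\Q$ is \emph{T-nilpotent} when every $1$-tree terminates, and \emph{T-solvable} when every $2$-tree terminates.

A T-nilpotent operad is T-solvable, as one sees on the leftmost branch of a $2$-tree. An operad is also T-solvable if there is a $k$ such that $k$ iterations of $I \mapsto [I, I]$ send every algebra to $0$.

\begin{lem}[Nakayama Lemma]\label{nakayama}
Let $A$ be a graded $\Q$-algebra.

\emph{(a)} If $\Q$ is T-nilpotent, every graded $A$-module $M$ with $M = \Ub(A) M$ is zero.

\emph{(b)} If $\Q$ is T-solvable, every perfect graded ideal $M$ of $A$ is zero.
\end{lem}

\begin{proof}
Put $r = 1$ in (a) and $r = 2$ in (b). For each homogeneous $x \in M$, fix an expression of $x$ as a finite sum of terms $\mu(x_1, \ldots, x_r, a_{r+1}, \ldots, a_n)$, with homogeneous $\mu \in \overline{\Q}$, $x_i \in M$ and $a_j \in A$. Suppose that some homogeneous $x$ is not zero. Expand $x$, then expand the first $r$ arguments of each term, and so on. After $k$ rounds, $x$ is a finite sum of terms, each of which is a value of a composite of shape $T_k$.

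Consider the terms whose composite is a non-zero operation. There is at least one in each round, because $x \neq 0$. There are finitely many in each round, and each of them comes from such a term of the previous round. By König's lemma, there is an infinite sequence of them, each coming from the one before. This is an $r$-tree which does not terminate.
\end{proof}

\subsection{Sufficiency and necessity}

We denote by $\Po^\natural$ the underlying graded operad of $\Po$.

\begin{prop}\label{sufficient}
Let $X \to Y$ be a cell extension and put $L := L(Y/X; Y)$. The map $X \to Y$ is a quasi-isomorphism in each of the following cases:

\emph{(a)} $\Po^\natural$ is T-solvable and $L$ is acyclic;

\emph{(b)} $\Po^\natural$ is T-nilpotent and $\K \otimes_{U(Y)} L$ is acyclic.
\end{prop}

\begin{proof}
The Newton Lemma \ref{newton} factors $X \to Y$ as a quasi-isomorphism followed by a surjection. The kernel of this surjection is zero by Lemma \ref{nakayama}.
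\end{proof}

\begin{prop}\label{necessary}
Suppose that $\Ho(\Po)$ contains an $r$-tree which does not terminate. Then there is a map $f : X \to A$, from a cell algebra to a free algebra, with the following property.

\emph{(a)} If $r = 2$, then $f$ is $L$-étale and is not a quasi-isomorphism.

\emph{(b)} If $r = 1$, then $f$ is a TQ-equivalence and is not $L$-étale.

If $\Po$ is non-negatively graded and the tree lies in $\Ho_0(\Po)$, then $X$ and $A$ are non-negatively graded.
\end{prop}

\begin{proof}
Represent the tree by cycles $\mu_v \in \overline{\Po}(n_v)$. Let $A$ be the free algebra on cycles $a_{v,j}$ of degree $0$, for $r < j \leq n_v$. Let $X$ be the cell extension of $A$ with generators $x_v$, $y_v$ and
$$dx_v = 0, \qquad dy_v = x_v - \mu_v(x_{v1}, \ldots, x_{vr}, a_{v,r+1}, \ldots, a_{v,n_v}).$$
The degrees are given by $|x_\varnothing| = |x_{v2}| = 0$, $|x_{v1}| = |x_v| - |\mu_v|$ and $|y_v| = |x_v| + 1$. Let $f : X \to A$ be the retraction which kills the $x_v$ and the $y_v$.

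We claim that $x_\varnothing$ is not a boundary. Otherwise, for some $k \geq 1$, it is a boundary in the subalgebra generated by $A$, the $x_v$ with $\ell(v) \leq k$ and the $y_v$ with $\ell(v) < k$. This subalgebra maps to the free algebra on the $a_{v,j}$ and the $x_v$ with $\ell(v) = k$: send $y_v$ to $0$, and define the images of the other $x_v$ by the equations $dy_v = 0$. The image of $x_\varnothing$ is, up to sign, the operation $T_k(\mu)$ evaluated on distinct free generators. It is not a boundary, since $T_k(\mu)$ is not one. This proves the claim, and $f$ is not a quasi-isomorphism.

The map $L(X; A) \to L(A; A)$ induced by $f$ is a retraction of the first map of the sequence of Lemma \ref{basic}(b) for $0 \to A \to X$. By Lemma \ref{cone}, we get $L_f \simeq sN$, where $N := L(X/A; A)$ is free on the $x_v$ and the $y_v$.

If $r = 2$, the term $\mu_v(x_{v1}, x_{v2}, \ldots)$ has two arguments in the kernel of $f$. So $dy_v = x_v$ in $N$, and $N$ is acyclic.

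If $r = 1$, we have $dy_v = x_v - u_v x_{v1}$ in $N$, with $u_v \in \Ub(A)$. So $\K \otimes_{U(A)} N$ is acyclic. The differential of $X$ now preserves the number of letters $x_v$ and $y_v$, and $N$ is the direct summand with one such letter. Thus $x_\varnothing$ gives a non-zero class in $\Ho(N)$.
\end{proof}

\subsection{The criteria}

We can now prove the main theorems. The first one has the hypotheses of the fundamental theorem of \cite{Milles12}, without the weight gradings on $\Po$, $A$ and $C$.

\begin{thm}[Criterion in non-negative degrees]\label{criterion}
Let $\alpha : \C \to \Po$ be a Koszul morphism in non-negative degrees. Let $\varphi$ range over all twisting morphisms from a non-negatively graded coalgebra to a non-negatively graded algebra.

\emph{(a)} Assertions \emph{(1)} and \emph{(3)} are equivalent for all $\varphi$ if and only if $\Ho_0(\Po)$ is T-solvable.

\emph{(b)} Assertions \emph{(2)} and \emph{(3)} are equivalent for all $\varphi$ if and only if \emph{(1)} and \emph{(2)} are equivalent for all $\varphi$, if and only if $\Ho_0(\Po)$ is T-nilpotent.
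\end{thm}

\begin{proof}
The conditions on $\Q := \Ho_0(\Po)$ are necessary by Propositions \ref{necessary} and \ref{dictionary}.

Conversely, put $X := \Omega_\alpha C$ and factor $f_\varphi$ as a cell extension $X \to Y$ followed by a quasi-isomorphism. Extending the operations along $\Po \to \Q$ gives a cell extension $X' \to Y'$ of dg $\Q$-algebras, with the same generators. This changes neither $\Ho_0$ nor the complex $\Lb$:
$$\Ho_0(X') = \Ho_0(X), \qquad \Ho_0(Y') = \Ho_0(Y), \qquad \Lb(Y'/X') = \Lb(Y/X).$$
Put $L' := L(Y'/X'; Y')$, computed over $\Q$. By Lemma \ref{coefficients}, used for both operads, (1) holds if and only if $L'$ is acyclic. Moreover $\K \otimes_{U(Y')} L' = \K \otimes_{U(A)} L_{f_\varphi}$, and this complex is acyclic if and only if (2) holds.

Suppose that $\Q$ is T-solvable and (1) holds, or that $\Q$ is T-nilpotent and (2) holds. Since $\Q$ has zero differential, Proposition \ref{sufficient} shows that $X' \to Y'$ is a quasi-isomorphism. So $\Ho_0(f_\varphi)$ is bijective. Also $L'$ is acyclic by Lemma \ref{basic}(a), so (1) holds in both cases. Theorem \ref{fundamental}(a) gives (3).
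\end{proof}

\begin{thm}[Criterion for unbounded complexes]\label{unbounded}
Let $\alpha : \C \to \Po$ be a Koszul morphism, where $\Po$ has zero differential. Let $\varphi : C \to A$ range over all twisting morphisms, with no bound on the degrees.

\emph{(a)} Assertions \emph{(1)} and \emph{(3)} are equivalent for all $\varphi$ with cofibrant target if and only if $\Po$ is T-solvable.

\emph{(b)} Assertions \emph{(2)} and \emph{(3)} are equivalent for all $\varphi$ if and only if \emph{(1)} and \emph{(2)} are equivalent for all $\varphi$, if and only if $\Po$ is T-nilpotent.

For an arbitrary dg operad $\Po$, the same conditions are sufficient when imposed on $\Po^\natural$, and necessary when imposed on $\Ho(\Po)$.
\end{thm}

\begin{proof}
It is enough to prove the last sentence. Necessity follows from Propositions \ref{necessary} and \ref{dictionary}. For sufficiency, factor $f_\varphi$ as a cell extension $X \to Y$ followed by a quasi-isomorphism, and put $L := L(Y/X; Y)$. If (1) holds and $A$ is cofibrant, then $L$ is acyclic by Lemma \ref{coefficients}. If (2) holds, then $\K \otimes_{U(Y)} L = \K \otimes_{U(A)} L_{f_\varphi}$ is acyclic. In both cases, Proposition \ref{sufficient} gives (3).
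\end{proof}

\section{Applications and examples}

We first explain how the weight graded theorem fits in. We then apply the results to presentations of algebras and to quasi-isomorphisms of coalgebras, and we test their hypotheses on examples.

\subsection{The weight graded case}

The following statement contains the equivalence of (1), (2) and (3) in \cite[Theorem 2.4.1]{Milles12}. It allows unbounded degrees and elements of weight $0$ in $C$ and $A$.

\begin{prop}
Assume that $\Po$, $\C$, $C$ and $A$ are graded by non-negative weights, that all structure maps, $\alpha$ and $\varphi$ preserve the weight, and that $\overline{\Po}$ is in positive weights. Then \emph{(1)}, \emph{(2)} and \emph{(3)} are equivalent.
\end{prop}

\begin{proof}
Assume (2). Factor $f_\varphi$ using generators which are homogeneous of non-negative weight, and apply Lemma \ref{newton}(b), making all choices compatible with the weight. The kernel $I_\infty$ is then in non-negative weights and satisfies $I_\infty = \Ub(Z_\infty) I_\infty$. Since $\Ub(Z_\infty)$ raises the weight, $I_\infty = 0$ and (3) holds.
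\end{proof}

\subsection{Inhomogeneous presentations}

Condition $(\star)$ of \cite{Milles12} asks that $A \otimes^{\Po} \B_\alpha A$ be a resolution of the module of Kähler differentials $\Omega_\Po(A)$, for every $A$. It holds for $\As$ and $\Lie$. Under this condition, (1) says that $A \otimes^{\Po} C \to \Omega_\Po(A)$ is a quasi-isomorphism, and all our theorems apply to this form of (1). In particular, the Koszul complex tests a candidate resolution of an ordinary algebra whatever the shape of its relations.

\begin{cor}
Let $\Po$ be concentrated in degree $0$ and satisfy $(\star)$, and let $\C$ and $C$ be non-negatively graded. Put $A := \Ho_0(\Omega_\alpha C)$. Then $\Omega_\alpha C \to A$ is a quasi-isomorphism if and only if $\Ho_n(A \otimes^{\Po} C) = 0$ for all $n > 0$.
\end{cor}

\begin{proof}
A derivation from $\Omega_\alpha C$ to an $A$-module concentrated in degree $0$ factors through $A$. Hence $\Ho_0(A \otimes^{\Po} C) = \Omega_\Po(A)$, and the vanishing condition is equivalent to (1). We conclude by Theorem \ref{fundamental}(a).
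\end{proof}

\subsection{Quasi-isomorphisms of coalgebras}

A map of coalgebras is a \emph{weak equivalence} when its image under $\Omega_\alpha$ is a quasi-isomorphism. Weak equivalences are quasi-isomorphisms \cite[Proposition 2.5]{Vallette}. We can now say exactly when the two classes coincide.

\begin{cor}\label{cobar}
Let $\Po$ be a Koszul operad. Every quasi-isomorphism of conilpotent dg $\Po^{\ash}$-coalgebras is a weak equivalence if and only if $\Po$ is T-nilpotent. If $\Po(1) = \K$ and $\Po$ is finitely generated, this happens if and only if $\Po$ is finite dimensional.
\end{cor}

\begin{proof}
Let $g : C \to C'$ be a quasi-isomorphism. By Lemma \ref{cone}, $\Omega_\kappa g$ is a TQ-equivalence, so the corresponding twisting morphism $C \to \Omega_\kappa C'$ satisfies (2). If $\Po$ is T-nilpotent, it satisfies (3) by Theorem \ref{unbounded}. Conversely, if $\Omega_\kappa$ preserves quasi-isomorphisms, then (2) implies (3) because $f_\varphi = \varepsilon_A \circ \Omega_\kappa g_\varphi$. So $\Po$ is T-nilpotent.

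Assume now that $\Po(1) = \K$, and let $G$ be a finite set of homogeneous generators of arity at least $2$, stable under the symmetric groups. If $\Po$ vanishes in large arities, it is T-nilpotent. If not, there are non-zero tree monomials in $G$ with arbitrarily many vertices, hence with arbitrarily long branches. The composite along such a branch is not zero. So there are non-zero composites $\nu_1 \circ_1 \cdots \circ_1 \nu_k$, with $\nu_i \in G$, for every $k$. König's lemma gives a $1$-tree which does not terminate.
\end{proof}

\subsection{The case of one binary product}

The operads $\As$, $\Com$ and $\Lie$ are not T-solvable: the $2$-tree whose vertices all carry the product, or the bracket, does not terminate. The same is true of the pre-Lie and Leibniz operads, which map onto $\Com$ and $\Lie$. For these operads, the condition on $\Ho_0$ in Theorem \ref{fundamental}(a) cannot be dropped.

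\begin{ex}
Take $\Po = \Com$ and $C = \K x$ in degree $0$, so that $\Omega_\kappa C = x\K[x]$. The localization $x\K[x] \to x\K[x, (1+x)^{-1}]$ is formally étale. By Theorem \ref{fundamental}(b), it comes from an algebraic Koszul morphism with source $C$, which does not satisfy (3).
\end{ex}

The operad with relations $(xy)z = x(yz) = 0$ and the operad $\mathcal{L}$ with the single relation $x(yz) = 0$ have quadratic monomial relations, so they are Koszul \cite{Hoffbeck}. The first one is T-nilpotent. The second one has the left combs $(\cdots((x_1 x_2) x_3) \cdots) x_n$, and their permutations, as a basis, so it is not T-nilpotent. Grafting an operation of arity at least $2$ on a left comb gives $0$, except on the leftmost input. Hence $T_2(\mu) = 0$ for every $2$-tree, and $\mathcal{L}$ is T-solvable. This completes the table of the introduction.

\begin{rem}
The cofibrancy of $A$ is needed in Theorem \ref{unbounded}(a). Let $A$ be the one-dimensional $\mathcal{L}$-algebra with zero product, in degree $0$. The coalgebra $\B_\kappa A$ has zero differential and one basis element $c_n$ in each degree $n \geq 0$. Put $Y := \Omega_\kappa \B_\kappa A$, and let $u \in U(Y)$ be the right multiplication by $c_1$. It is a cycle, since $dc_1$ is a product, and its image in $U(A)$ is $0$. No power of $u$ is a boundary. Indeed, the tensor algebra on $\B_\kappa A$, with zero differential, is a $Y$-module on which $c_n$ acts by concatenation on the right and by $0$ on the left.

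Let $X$ be the cell extension of $Y$ with generators $x_k$, $y_k$, for $k \geq 0$, and with $dx_k = 0$, $dy_k = x_k - u x_{k+1}$. Let $f : X \to Y \to A$ be the map which kills them. As in Proposition \ref{necessary}, $L_f \simeq sL(X/Y; A)$, which is acyclic, while $x_0$ is a non-zero homology class killed by $f$.
\end{rem}

\subsection{The case of modules}\label{modules}

An augmented dg associative algebra $R$ is an operad concentrated in arity $1$, whose algebras are the left $R$-modules. It is T-solvable for trivial reasons. Theorem \ref{criterion}(b) reduces here to Bass's form of Nakayama's lemma: the functor $\K \otimes^{\mathrm{L}}_R -$ detects the non-negatively graded acyclic modules if and only if the augmentation ideal of $\Ho_0(R)$ is T-nilpotent.

The next example shows that one cannot allow a differential on the operad and unbounded modules at the same time.

\begin{ex}
Let $R$ have basis $1$, $a$, $u_i$, $v_i$, $w_i$, for $i \geq 1$, in degrees $0$, $1$, $2i-2$, $2i$, $2i-1$. The only non-zero products of basis elements other than $1$, and the only non-zero differentials, are
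$$a u_i = w_i, \qquad u_i v_j = u_{i+j}, \qquad v_i v_j = v_{i+j}, \qquad w_i v_j = w_{i+j}, \qquad dv_i = w_i.$$
Associativity and the Leibniz rule are checked directly. The augmentation ideal of $\Ho(R)$ has basis $a$, $u_i$ and has square zero. So (2) implies (3) for non-negatively graded $R$-modules, and for all dg $\Ho(R)$-modules.

Let $N := Re \oplus Re'$, with $|e| = 0$, $|e'| = 2$, $de = 0$ and $de' = ae$. The formulas $t(e) = u_1 e'$ and $t(e') = v_1 e'$ define an $R$-linear chain map of degree $2$. The cycle $t^k(e) = u_k e'$ is never a boundary, since $u_k \notin dR$. So the mapping telescope $M$ of $N \to s^{-2}N \to s^{-4}N \to \cdots$ is a cell module with non-zero homology. But $\K \otimes_R t = 0$, so $\K \otimes_R M$ is acyclic. The map $0 \to M$ is therefore a TQ-equivalence which is not a quasi-isomorphism, and (2) does not imply (3) for unbounded $R$-modules.
\end{ex}

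\appendix

\section{Newton Lemma}

The lemma below holds for every augmented dg operad, with no bound on the degrees. We view $Y$ as the solution of the equations $Dw = d_Y w$ in an algebra $Z$ quasi-isomorphic to $X$. A contraction of the cotangent complex inverts the linearization of these equations, and one step of Newton's method makes the error quadratic.

\begin{lemAppendix}[Newton Lemma]\label{newton}
Let $X \to Y$ be a cell extension and put $L := L(Y/X; Y)$.

\emph{(a)} If $L$ is acyclic, then $X \to Y$ factors as a quasi-isomorphism $X \to Z_\infty$ followed by a surjection $Z_\infty \to Y$ whose kernel $I_\infty$ is perfect.

\emph{(b)} If $\K \otimes_{U(Y)} L$ is acyclic, there is such a factorization with $I_\infty = \Ub(Z_\infty) I_\infty$ instead.
\end{lemAppendix}

\begin{proof}
Write $Y = X \sqcup \Po(W)$, with differential $d_Y$. Let $W'$ be a copy of $W$ with degrees lowered by $1$. Let $Z := X \sqcup \Po(W \oplus W')$, with the differential $D$ which extends that of $X$ and satisfies $Dw = w'$, $Dw' = 0$. Consider the derivation of $Z$ which vanishes on $X$ and $W$ and sends $w'$ to $w$. Its commutator with $D$ multiplies a monomial by its number of letters in $W \oplus W'$. Since $\K$ has characteristic $0$, the inclusion $X \to Z$ is a quasi-isomorphism.

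\smallskip

\emph{The error.} We regard $Y$ as a graded subalgebra of $Z$, which need not be stable under $D$. Let $p : Z \to Y$ be the map of dg algebras which is the identity on $Y$ and sends $w'$ to $d_Y w$, and let $I$ be its kernel. The map
$$e := D - d_Y : Y \to I$$
is a derivation of degree $-1$ which vanishes on $X$. From $D^2 = 0$ and $d_Y^2 = 0$, we get
$$D e = - e\, d_Y.$$
Since $e(w) = w' - d_Y w$ with $d_Y w \in Y$, we may replace the generators $w'$ by the $e(w)$, and $Z = Y \sqcup \Po(e(W))$ as a graded algebra. The ideals $I$ and $[I, I]$ are spanned by the monomials with at least one, respectively at least two, letters in $e(W)$. So $I/[I, I]$ is the free $U(Y)$-module on $e(W)$, and the last formula identifies it with $s^{-1}L$ as a dg module.

Put $J := [I, I]$ in case (a) and $J := \Ub(Z) I$ in case (b). This is a dg ideal of $Z$ with $[I, I] \subseteq J \subseteq I$. The $Y$-module $M := I/J$ is $s^{-1}L$ in case (a) and $s^{-1}\K \otimes_{U(Y)} L$ in case (b). In both cases, there is a $U(Y)$-linear map $h : M \to M$ of degree $1$ with $Dh + hD = \mathrm{id}$.

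\smallskip

\emph{The Newton step.} For each basis element $w$ of $W$, choose $\eta(w) \in I$ representing $he(w)$. There is a unique map of dg algebras $N : Z \to Z$ under $X$ such that
$$N(w) = w - \eta(w).$$
It is given on $W'$ by $N(w') = DN(w)$. The dg maps $pN$ and $p$ agree on $X$ and $W$, so they are equal. Since $[I, I] \subseteq J$, the map $y \mapsto y - N(y)$ is a derivation $Y \to M$ of degree $0$ which vanishes on $X$. The same is true of $he$, and the two agree on $W$. Hence
$$N(y) \equiv y - he(y) \pmod J \qquad \text{for all } y \in Y.$$
We apply this to $y = w$ and to $y = d_Y w$. Modulo $J$, we obtain
\begin{align*}
N(e(w)) &= DN(w) - N(d_Y w)\\
&\equiv Dw - Dhe(w) - d_Y w + he(d_Y w)\\
&\equiv e(w) - Dhe(w) - hDe(w) \equiv 0.
\end{align*}
The elements $e(w)$ generate the ideal $I$, so $N(I) \subseteq J$.

\smallskip

\emph{The iteration.} Let $Z_\infty$ be the colimit of $Z \xrightarrow{N} Z \xrightarrow{N} \cdots$. Each copy of $Z$ receives a quasi-isomorphism from $X$, and $N$ is a map under $X$. As homology commutes with filtered colimits, $X \to Z_\infty$ is a quasi-isomorphism. Since $pN = p$, the map $p$ induces a surjection $Z_\infty \to Y$, whose kernel $I_\infty$ is the colimit of the copies of $I$. An element of $I_\infty$ comes from $I$ at some stage, hence from $J$ at the next one. It therefore lies in $[I_\infty, I_\infty]$ in case (a), and in $\Ub(Z_\infty) I_\infty$ in case (b).
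\end{proof}

\begin{thebibliography}{PRY26}

\bibitem[Bas60]{Bass}
H. Bass, \emph{Finitistic dimension and a homological generalization of semi-primary rings}, Trans. Amer. Math. Soc. \textbf{95} (1960), 466--488.

\bibitem[CH18]{ChingHarper}
M. Ching and J. E. Harper, \emph{A nilpotent Whitehead theorem for TQ-homology of structured ring spectra}, arXiv:1806.09901.

\bibitem[CRS03]{CRS}
D. Chataur, J. L. Rodríguez and J. Scherer, \emph{Plus-construction for algebras over an operad, cyclic and Hochschild homologies up to homotopy}, arXiv:math/0301130.

\bibitem[GJ94]{GJ}
E. Getzler and J. D. S. Jones, \emph{Operads, homotopy algebra and iterated integrals for double loop spaces}, arXiv:hep-th/9403055.

\bibitem[Heu24]{Heuts}
G. Heuts, \emph{Koszul duality and a conjecture of Francis--Gaitsgory}, arXiv:2408.06173.

\bibitem[HH13]{HarperHess}
J. E. Harper and K. Hess, \emph{Homotopy completion and topological Quillen homology of structured ring spectra}, Geom. Topol. \textbf{17} (2013), 1325--1416.

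\bibitem[Hin97]{Hinich97}
V. Hinich, \emph{Homological algebra of homotopy algebras}, Comm. Algebra \textbf{25} (1997), 3291--3323.

\bibitem[Hin01]{Hinich01}
V. Hinich, \emph{DG coalgebras as formal stacks}, J. Pure Appl. Algebra \textbf{162} (2001), 209--250.

\bibitem[Hof10]{Hoffbeck}
E. Hoffbeck, \emph{A Poincaré--Birkhoff--Witt criterion for Koszul operads}, Manuscripta Math. \textbf{131} (2010), 87--110.

\bibitem[HS24]{HS}
F. Hebestreit and P. Scholze, \emph{A note on higher almost ring theory}, arXiv:2409.01940.

\bibitem[LH03]{LH}
K. Lefèvre-Hasegawa, \emph{Sur les $A_\infty$-catégories}, thesis, Université Paris 7, 2003.

\bibitem[Lia26]{Liang}
J. Liang, \emph{Higher algebra in $t$-structured tensor triangulated $\infty$-categories}, arXiv:2603.27786.

\bibitem[Liv99]{Livernet}
M. Livernet, \emph{On a plus-construction for algebras over an operad}, $K$-Theory \textbf{18} (1999), 317--337.

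\bibitem[Lur17]{Lurie}
J. Lurie, \emph{Higher algebra}, 2017.

\bibitem[LV12]{LV}
J.-L. Loday and B. Vallette, \emph{Algebraic operads}, Grundlehren Math. Wiss. \textbf{346}, Springer, 2012.

\bibitem[Mil11]{Milles11}
J. Millès, \emph{André--Quillen cohomology of algebras over an operad}, Adv. Math. \textbf{226} (2011), 5120--5164.

\bibitem[Mil12]{Milles12}
J. Millès, \emph{The Koszul complex is the cotangent complex}, Int. Math. Res. Not. (2012), 607--650. We use the numbering of the arXiv version of April 2010.

\bibitem[PRY26]{PRY}
D. Petersen, V. Roca i Lucio and S. Yalin, \emph{Unifying Koszul dualities via point-set models}, arXiv:2603.29910.

\bibitem[Val14]{Vallette}
B. Vallette, \emph{Homotopy theory of homotopy algebras}, arXiv:1411.5533.

\bibitem[Zha19]{Zhang}
Y. Zhang, \emph{Homotopy pro-nilpotent structured ring spectra and topological Quillen localization}, arXiv:1902.03500.

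\end{thebibliography}

\end{document}
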